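# The multi-sensitivity dichotomy along primes, along polynomials, and for group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kolyada and Zhang proved that a minimal system is either multi-sensitive or an almost one-to-one extension of its maximal equicontinuous factor. We show that in the first case every open set is expanded at time $P(p)$ for almost every prime $p$, for any nonconstant integer polynomial $P$, with the optimal constant. We prove the same along $P(n)$, for $r$-tuples, and for minimal actions of any countable group that preserve a probability measure. This answers a question of Xu and Hu on amenable groups. We also show that generic points of a totally minimal system have dense orbits along the primes, solving a problem of Glasner, Huang, Shao, Weiss and Ye.

## 1. Introduction

### Previous results

Let $(X,T)$ be a minimal system on a compact metric space, and let $\pi:X\to Y$ be its maximal equicontinuous factor. The system is *almost automorphic* if $\pi$ is almost one-to-one. It is *multi-sensitive* if there is $\delta>0$ such that, for any nonempty open $U_1,\dots,U_k$, some $n$ satisfies $\operatorname{diam}T^nU_i>\delta$ for all $i$.

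* Huang, Kolyada and Zhang [HKZ] proved that exactly one of these properties holds. Equivalently, if the system is not almost automorphic, then for some $\delta>0$ all the sets $\{n:\operatorname{diam}T^nU>\delta\}$ are thick.
* Xu and Hu [XH], answering a question of García-Ramos, Jäger and Ye, improved "thick" to "of Banach density one". Their proof works for every $\delta<\inf_y\operatorname{diam}\pi^{-1}(y)$ and for countable abelian groups. Their closing remark leaves open the case of amenable groups.
* Haupt [H] extended this to $r$-tuples and almost finite-to-one extensions, for $\sigma$-compact locally compact abelian groups.

These results say nothing about sets of times of density zero, such as the squares or the primes.

For polynomial times, Qiu [Q] proved that generic points of a totally minimal system have dense orbits, answering Question 3 of [GHSWY]. The analogue for primes is posed there as "a more challenging problem". Polynomial return times are described in [GKLMRR, K] in terms of pronilfactors, up to sets that are not piecewise syndetic. Such sets can have positive density.

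### Setting

A countable group $G$ acts minimally by homeomorphisms on a compact metric space $X$ and **preserves a Borel probability measure**. The last condition is automatic if $G$ is amenable. We give the maximal equicontinuous factor $Y$ an invariant metric.

Times are sampled by probability measures $\omega_N$ on $G$ of one of three types. Here $P\in\mathbb Q[t]$ is nonconstant and integer-valued.

* **(I)** $G$ is arbitrary, and $\sum_g\omega_N(g)\langle gu,v\rangle\to0$ for all vectors $u,v$ in every unitary representation without nonzero invariant vectors.
* **(II)** $G=\mathbb Z$, and $\omega_N$ is the law of $P(n)$ with $n$ uniform in an interval $I_N$, where $|I_N|\to\infty$.
* **(III)** $G=\mathbb Z$, and $\omega_N$ is the law of $P(p)$ with $p$ uniform among the primes up to $N$.

By the mean ergodic theorem, type (I) includes all Følner averages. It also includes the Cesàro averages of the convolution powers of a fully supported probability measure, so every $G$ has a sequence of type (I).

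Call $S\subset G$ *negligible* if $\omega_N(S)\to0$. For $r\ge2$ put
$$\operatorname{diam}_rA=\sup_{x_1,\dots,x_r\in A}\ \min_{i<j}\operatorname{dist}(x_i,x_j),\qquad \delta_r=\inf_{y\in Y}\operatorname{diam}_r\pi^{-1}(y).$$

### Results

**Theorem A (dichotomy).** *In each of the cases (I), (II), (III), the following hold.*

*(a) If $\delta<\delta_r$, then $\{g:\operatorname{diam}_r(gU)\le\delta\}$ is negligible for every nonempty open $U$.*

*(b) If $\delta>\delta_r$, then some nonempty open $U$ satisfies $\liminf_N\omega_N\{g:\operatorname{diam}_r(gU)<\delta\}>0$. In case (I), every point has such a neighbourhood $U$, independent of $(\omega_N)$. Moreover, there are nonempty open $U_1,\dots,U_k$ with $\min_i\operatorname{diam}_r(gU_i)<\delta$ for all $g\in G$.*

*(c) $\delta_r=0$ if and only if $|\pi^{-1}(y)|<r$ for a residual set of $y$.*

A finite union of negligible sets is negligible. So for $r=2$ we obtain: *a minimal action of any countable group with an invariant probability measure is either almost automorphic or multi-sensitive, and $\delta_2$ is the exact threshold for the constant.*

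For Følner averages, Theorem A says that almost automorphy is equivalent to frequent stability, which answers the question of [XH].

For a minimal $\mathbb Z$-system that is not almost automorphic, any $0<\delta<\delta_2$ and any nonempty open $U$, it gives
$$\frac{\#\{p\le N:\operatorname{diam}T^{P(p)}U>\delta\}}{\#\{p\le N\}}\longrightarrow1 .$$
It also shows that $\{n:\operatorname{diam}T^{P(n)}U>\delta\}$ has Banach density one.

Theorem A follows from a stronger fact: at almost all times, $gU$ nearly fills entire fibres. For open $U$, let $U^*=\operatorname{int}\overline{\pi(U)}$. Write $N_\varepsilon(A)$ for the open $\varepsilon$-neighbourhood of $A$.

**Theorem B (fibre filling).** *In each of the three cases, let $U\subset X$ be nonempty and open, let $D\subset U^*$ be compact, and let $\varepsilon>0$. Then*
$$\pi^{-1}(gD)\subset N_\varepsilon(gU)$$
*for all $g$ outside a negligible set.*

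**Theorem C (generic orbits).** *Let $G=\mathbb Z$. Let $a_n=P(n)$ or $a_n=P(p_n)$, where $p_n$ is the $n$th prime. For a residual set of $x$, the set of limit points of $(T^{a_n}x)_{n\ge1}$ is the full $\pi$-preimage of the set of limit points of $(T^{a_n}\pi x)_{n\ge1}$.*

*In particular, if $T$ is totally minimal, then $\{T^{P(p)}x:p\text{ prime}\}$ is dense in $X$ for a residual set of $x$.*

All three theorems also hold for non-invertible minimal maps, the setting of [HKZ], when the sampled times are nonnegative (§7).

For abelian $G$ and Følner averages, the dichotomy in Theorem A is that of [XH, H]. To my knowledge, Theorem A is new for non-abelian groups, for nonlinear $P$ in (II), and for every $P$ in (III). The same holds for Theorem B in these cases and for Theorem C along primes.

### Method

We pass to the Kronecker factor of an ergodic measure. The use of invariant measures to study equicontinuous factors goes back to McMahon [Mc].

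In case (I), a Steinhaus convolution argument then suffices, as in work on sumsets and Bohr sets [BFW, Gr]. In cases (II) and (III), the times can equidistribute on a Haar-null subset of the Kronecker factor, and that argument fails. There we cover fibres by $l$ translates of an open set, a standard use of minimality that also appears in [XH]. The main new ingredient is Proposition 6: the $l$-tuples of times, taken modulo a common translation, fill a set of positive Haar measure.

We use the following classical results, with $e(s)=e^{2\pi is}$.

1. **Mackey [Ma].** For an ergodic probability-preserving action, the closed span of the finite-dimensional invariant subspaces of $L^2$ is the $L^2$-space of a factor $K/L$. Here $K$ is a compact metrizable group, $L$ is a closed subgroup, and $G$ acts through a homomorphism $G\to K$ with dense image.
2. **Weyl; Vinogradov and Rhin [R].** In cases (II) and (III), $\sum_n\omega_N(n)e(ns)\to0$ for irrational $s$. We also use the prime number theorem in arithmetic progressions.
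3. **Weil [W].** If $F\in\mathbb F_p[t]$ has degree $d$ with $1\le d<p$, then $|\sum_xe(F(x)/p)|\le(d-1)\sqrt p$.
4. **Lang–Weil [LW].** A geometrically irreducible curve in $\mathbb P^l$ over $\mathbb F_p$ has $p+O(\sqrt p)$ rational points. The constant depends only on $l$ and the degree.

## 2. The Kronecker factor

Every nonempty open $U$ contains a closed ball, finitely many translates of which cover $X$. Hence $\pi(U)$ has nonempty interior. It follows that
$$\overline{U^*}=\overline{\pi(U)},$$
and that $\pi$-preimages of nowhere dense sets are nowhere dense.

Fix an ergodic invariant measure $\mu$. Let $\mathcal H\subset L^2(\mu)$ be the closed span of the finite-dimensional invariant subspaces, and let $\zeta:X\to K/L$ be the corresponding measurable factor.

Replace $K$ by the closure of the image of $G$ in $K\times\operatorname{Isom}(Y)$, and $L$ by its preimage. Then $K$ also acts transitively on $Y$, extending the action of $G$. We use the same letter for $g\in G$ and its image in $K$. Let $m$ be the Haar probability measure on $K$.

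By the Peter–Weyl theorem, $C(Y)\circ\pi\subset\mathcal H$. Thus $\pi=\theta_0\circ\zeta$ almost everywhere, for a measurable equivariant map $\theta_0$. The function $k\mapsto k^{-1}\theta_0(kL)$ is almost everywhere invariant under a dense group of left translations, so it equals a constant $y_0$ almost everywhere. Put $\theta(k)=ky_0$. This is a continuous open surjection $K\to Y$.

Let $\mu_k$ be the conditional measure of $\mu$ over $kL$. For almost every $k$,
$$g\mu_k=\mu_{gk}\quad(g\in G),\qquad \mu_k(\pi^{-1}\theta(k))=1.\tag{1}$$
For open $U$, put $A_U=\{k:\mu_k(U)>0\}$. Then $A_{gU}=gA_U$ up to a null set.

A Borel set $A\subset K$ is *essentially dense* in an open set $O$ if $m(A\cap W)>0$ for every nonempty open $W\subset O$.

**Lemma 1.** *The set $M=\{(x,k):\pi(x)=\theta(k)\}$ is minimal under $g(x,k)=(gx,gk)$. For every nonempty open $U$, the set $A_U$ is essentially dense in $\theta^{-1}(U^*)$.*

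*Proof.* Let $M_0\subset M$ be a minimal subset. It projects onto both $X$ and $K$. Each right translate $M_0h=\{(x,kh):(x,k)\in M_0\}$ is minimal, so it equals $M_0$ or is disjoint from it.

Hence the fibre of $M_0$ over $x$ is a single coset $\psi(x)$ of the closed subgroup $H=\{h:M_0h=M_0\}$. The equivariant map $\psi:X\to K/H$ has closed graph, so it is continuous. Since $K/H$ is equicontinuous, $\psi$ is constant on the fibres of $\pi$.

Given $(x,k)\in M$, choose $x'$ with $(x',k)\in M_0$. Then $\pi x=\pi x'$, so $\psi(x)=kH$ and $(x,k)\in M_0$. Thus $M=M_0$.

By (1), $\int\mu_k\otimes\delta_k\,dm(k)$ is an invariant probability measure on $M$. It therefore has full support in $M$. If $W\subset\theta^{-1}(U^*)$ is nonempty and open, then $\theta(W)$ meets $\pi(U)$. So $U\times W$ meets $M$, and $\int_W\mu_k(U)\,dm>0$. ∎

For nonempty open $U,V\subset X$, define
$$\varphi_{U,V}(k)=\int\mu_t(U)\,\mu_{kt}(V)\,dm(t),\qquad \Omega_{U,V}=\{k\in K:kU^*\cap V^*\ne\emptyset\}.$$
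The function $\varphi_{U,V}$ is continuous and nonnegative. It vanishes at $k$ exactly when $m(kA_U\cap A_V)=0$.

We next define the limiting distribution $\nu$ of the times. In case (I), let $\nu=m$.

In cases (II) and (III), $K$ is abelian and we write it additively. Let $\alpha\in K$ be the image of $1$, let $K^0$ be the identity component, and let $q:K\to K/K^0$ be the quotient map. Since $K/K^0$ is profinite, there is a continuous surjective homomorphism
$$\sigma:\widehat{\mathbb Z}=\prod_p\mathbb Z_p\to K/K^0,\qquad\sigma(1)=q(\alpha).$$
Let $R_p=\mathbb Z_p$ in case (II) and $R_p=\mathbb Z_p^\times$ in case (III). Let $\kappa_p$ be the Haar probability measure on $R_p$, and put $\kappa=\bigotimes_p\kappa_p$. The polynomial $P$ maps each $\mathbb Z_p$, and hence $\widehat{\mathbb Z}$, continuously to itself. Let $\nu$ be the unique $K^0$-invariant probability measure on $K$ with
$$q_*\nu=(\sigma\circ P)_*\kappa.$$

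**Lemma 2.** *The images of $\omega_N$ in $K$ converge weakly to $\nu$. Moreover,*
$$\sum_g\omega_N(g)\,\big|\mu(gU\cap V)-\varphi_{U,V}(g)\big|^2\to0.$$

*Proof.* The difference inside the absolute value is $\langle gu,v\rangle$, where $u,v$ are the projections of $1_U,1_V$ to $\mathcal H^\perp$.

In case (I), apply the hypothesis to the nontrivial irreducible representations of $K$. This gives the first assertion. Since $\mathcal H^\perp$ has no nonzero finite-dimensional subrepresentation, its tensor product with its conjugate has no nonzero invariant vector. Applying the hypothesis to $u\otimes\bar u$ and $v\otimes\bar v$ gives the second assertion.

In cases (II) and (III), test the first assertion on a character $\chi$ of $K$.

* If $\chi(\alpha)$ is not a root of unity, then $\chi$ is nontrivial on $K^0$, so $\int\chi\,d\nu=0$. The averages tend to $0$ by result 2.
* Otherwise $\chi$ has finite order and factors through $K/K^0$. Convergence then follows because the integers in $I_N$, respectively the primes up to $N$, equidistribute in $\widehat{\mathbb Z}$ according to $\kappa$.

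Finally, the coefficient $\langle gu,v\rangle$ at $g=n$ equals $\int e(ns)\,d\tau(s)$ for a complex measure $\tau$ without atoms. Its mean square is
$$\iint\sum_n\omega_N(n)\,e(n(s-s'))\,d\tau(s)\,d\bar\tau(s').$$
This tends to $0$ by result 2 and dominated convergence. ∎

The heart of the paper is the following statement, proved in §§3–5.

**Proposition 3.** *For all nonempty open $U,V$, we have $\varphi_{U,V}(k)>0$ for $\nu$-almost every $k\in\Omega_{U,V}$.*

## 3. Generic translates, and case (I)

**Lemma 4.** *Let $A$ be essentially dense in an open set $O\subset K$, and let $E$ be a Borel set with $m(E)>0$. For $m$-almost every $k$ with $k\overline E\subset O$, we have $m(kE\cap A)>0$.*

*Proof.* Let $F$ be the Borel set of $k$ with $k\overline E\subset O$ and $m(kE\cap A)=0$. The convolution
$$h(x)=\int_F1_{kE}(x)\,dm(k)$$
is continuous, vanishes outside $O$, and satisfies $\int_Ah\,dm=0$. Thus $\{h>0\}$ is an open subset of $O$ that meets $A$ in a null set. It must be empty. Hence $m(F)m(E)=\int h\,dm=0$. ∎

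*Proof of Proposition 3 in case (I).* Fix a countable base of $K$. For each $k\in\Omega_{U,V}$ there is a nonempty basic set $W\subset\theta^{-1}(U^*)$ with $k\overline W\subset\theta^{-1}(V^*)$.

For each such $W$, Lemma 1 allows us to apply Lemma 4 with $E=A_U\cap W$, $A=A_V$ and $O=\theta^{-1}(V^*)$. Outside countably many null sets we obtain $m(kA_U\cap A_V)>0$. ∎

For the other two cases we need a version with several sets. Let $K$ be abelian, and let $\Delta=\{(s,\dots,s):s\in K\}\subset K^l$.

**Lemma 5.** *Let $A_1,\dots,A_l$ be essentially dense in an open set $O$. Call $z\in K^l$ good if*
$$m\Big(W\cap\bigcap_{j=1}^l(A_j-z_j)\Big)>0$$
*for every nonempty open $W$ such that $\overline W+z_j\subset O$ for all $j$. Then almost every $z$ is good, and the set of good points is $\Delta$-invariant.*

*Proof.* Invariance follows by translating $W$.

For the first assertion it suffices to treat one $W$ from a countable base. The set of $z$ that fail for this $W$ is the intersection of an open set and a closed set, so Fubini's theorem applies. We induct on $l$, the case $l=0$ being trivial.

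For almost every $(z_1,\dots,z_{l-1})$ satisfying the inclusions, the set $E=W\cap\bigcap_{j<l}(A_j-z_j)$ has positive measure. By Lemma 4, $m(E\cap(A_l-z_l))>0$ for almost every $z_l$ with $\overline W+z_l\subset O$. ∎

## 4. The arithmetic input

In this section we are in case (II) or (III).

**Proposition 6.** *If $C\subset K$ is compact and $\nu(C)>0$, then $C^l+\Delta$ has positive Haar measure in $K^l$ for every $l\ge2$.*

Fix $l$ and let $d=\deg P$. Implied constants depend only on $P$ and $l$. On $\mathbb Z_p$, or on any product of such rings, define
$$\Phi(x_1,\dots,x_l,t)=(P(x_1)+t,\dots,P(x_l)+t).$$
We first couple the $x_j$ so that $\Phi$ becomes almost uniform while the law of each $x_j$ barely changes. Both errors must be summable over $p$.

**Lemma 7.** *For all sufficiently large $p$, there is a probability measure $\lambda_p$ on $R_p^l\times\mathbb Z_p$ such that:*

*(i) each $x_j$ has law $f_p\kappa_p$, where $\int f_p^2\,d\kappa_p=1+O(p^{-2})$;*

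*(ii) $\Phi_*\lambda_p$ is within $O(p^{-2})$ of Haar measure on $\mathbb Z_p^l$ in total variation.*

*Proof.* Take $p>d$ so large that $P\in\mathbb Z_p[t]$ and its leading coefficient $a$ is a unit. Write $\mathbb E$ for uniform averages over $\mathbb F_p$ or its powers.

Let $\gamma$ be the density of the law of $P(x)\bmod p$, for $x\sim\kappa_p$, with respect to the uniform probability on $\mathbb F_p$. Then
$$\#\{x\in\mathbb F_p^\times:P(x)=u\}\le\gamma(u)\le2d.$$
Put $\hat\gamma(\xi)=\mathbb E_u\gamma(u)e(-\xi u/p)$. Weil's bound and Parseval's identity give
$$\hat\gamma(0)=1,\qquad|\hat\gamma(\xi)|^2=O(1/p)\ \ (\xi\ne0),\qquad\sum_\xi|\hat\gamma(\xi)|^2\le2d.\tag{2}$$

Let $\lambda_p^0$ be the product of $\kappa_p^{\otimes l}$ and Haar measure on $\mathbb Z_p$. Under $\lambda_p^0$, the density of $\Phi\bmod p$ is
$$\rho(y)=\mathbb E_t\prod_j\gamma(y_j-t)=\sum_{\xi_1+\dots+\xi_l=0}\ \prod_j\hat\gamma(\xi_j)\,e(\xi_jy_j/p).\tag{3}$$
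This function is invariant under diagonal translations.

There are $O(p^{s-1})$ tuples with a prescribed sum and exactly $s\ge1$ nonzero entries. So (2) and Parseval's identity give
$$\mathbb E(\rho-1)^2=O(1/p).\tag{4}$$

**Step 1: $\rho\ge1/2$ everywhere, for large $p$.** The quantity $p\rho(y)$ is at least the number of solutions in $(\mathbb F_p^\times)^l$ of
$$P(x_j)-P(x_1)=y_j-y_1\qquad(2\le j\le l).$$
Homogenize these equations with a variable $x_0$, and consider their zero set in $\mathbb P^l$. On the hyperplane $x_0=0$ they read $x_j^d=x_1^d$. So $[0:1:\dots:1]$ is an $\mathbb F_p$-point.

At this point, the Jacobian with respect to $x_2,\dots,x_l$ is $ad$ times the identity. The point is therefore smooth and lies on exactly one geometric component, which is a curve. By uniqueness, this component is Frobenius-stable and hence defined over $\mathbb F_p$. Its degree is at most $d^{l-1}$ by Bézout's theorem.

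By Lang–Weil, it has $p+O(\sqrt p)$ rational points, uniformly in $y$. Each hyperplane $x_i=0$, for $0\le i\le l$, contains at most $d^{l-1}$ solutions. Thus $\rho(y)\ge1-O(p^{-1/2})$.

We may now define
$$d\lambda_p=\rho(\Phi\bmod p)^{-1}\,d\lambda_p^0.$$
This is a probability measure under which $\Phi\bmod p$ is exactly uniform. Its density is at most $2$ and depends only on the residues of $x_1,\dots,x_l$.

**Step 2: proof of (ii).** Condition on the residues of $x_1,\dots,x_l,t$. These variables are then independent and uniform on cosets of $p\mathbb Z_p$.

Call $j$ *singular* if $P'(x_j)\equiv0\pmod p$. If $j$ is not singular, then $P(x_j)$ is uniform on its coset, by Hensel's lemma.

Suppose that no index other than $i$ is singular. Given $x_i$, the variable $P(x_i)+t$ is uniform on its coset. Given both $x_i$ and $t$, the remaining variables $P(x_j)+t$ are independent and uniform on their cosets. So $\Phi$ is conditionally uniform on its coset of $(p\mathbb Z_p)^l$.

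The polynomial $P'$ has at most $d-1$ roots modulo $p$. Hence the $\lambda_p$-probability of two or more singular indices is $O(p^{-2})$. Since $\Phi\bmod p$ is uniform, (ii) follows.

**Step 3: proof of (i).** By symmetry, take $j=1$. Then $f_p(x)=F(P(x)\bmod p)$, where
$$F(u)=\mathbb E_{u_2,\dots,u_l}\frac{\gamma(u_2)\cdots\gamma(u_l)}{\rho(u,u_2,\dots,u_l)}.$$
The identity $1/\rho=1-(\rho-1)+(\rho-1)^2/\rho$ gives a corresponding decomposition $F=1-F_1+F_2$.

By diagonal invariance, the average of $(\rho-1)^2$ over $u_2,\dots,u_l$ does not depend on $u$. So (4) and Step 1 give
$$0\le F_2\le2(2d)^{l-1}\,\mathbb E(\rho-1)^2=O(1/p).$$

By (3),
$$F_1(u)=\sum_\xi\hat\gamma(\xi)\,b(\xi)\,e(\xi u/p),\qquad b(\xi)=\sum_{\substack{(\xi_2,\dots,\xi_l)\ne0\\ \xi_2+\dots+\xi_l=-\xi}}\ \prod_{j\ge2}|\hat\gamma(\xi_j)|^2.$$
The count used for (4) gives $b(\xi)=O(1/p)$ uniformly in $\xi$. By Parseval's identity and (2), $\mathbb E|F_1|^2=O(p^{-2})$. Therefore
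$$\int(f_p-1)^2\,d\kappa_p=\mathbb E\big[\gamma\,(F-1)^2\big]=O(p^{-2}).$$
Since $\int f_p\,d\kappa_p=1$, this proves (i). ∎

**Lemma 8.** *If $J\subset\prod_pR_p$ is compact and $\kappa(J)>0$, then $\Phi(J^l\times\widehat{\mathbb Z})$ has positive Haar measure in $\widehat{\mathbb Z}^l$.*

*Proof.* Split the coordinates into a head $p\le w$ and a tail $p>w$. Put $\kappa'=\bigotimes_{p>w}\kappa_p$ and $\lambda=\bigotimes_{p>w}\lambda_p$. For a head $a$, let $J_a$ be the corresponding section of $J$. For large $w$, the following hold.

* $\prod_{p>w}\int f_p^2\,d\kappa_p\le2$, by Lemma 7(i).
* $\Phi_*\lambda$ and Haar measure on the tail differ by at most $1/4$ on every Borel set. This follows by summing the errors in Lemma 7(ii).
* There is a compact set $J'$ of heads, of positive measure, such that $\kappa'(J_a)\ge1-1/(8l^2)$ for all $a\in J'$. This follows from martingale convergence.

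The first property and Cauchy–Schwarz give $\lambda(x_j\in S)\le\sqrt{2\kappa'(S)}$ for sets $S$ depending on finitely many coordinates. Taking increasing unions extends this to all open $S$.

Apply this to the complements of $J_{a_1},\dots,J_{a_l}$, where $a_1,\dots,a_l\in J'$. We obtain
$$\lambda(x_j\in J_{a_j}\text{ for all }j)\ge1/2.$$
So the compact set $\Phi\big(J_{a_1}\times\dots\times J_{a_l}\times\prod_{p>w}\mathbb Z_p\big)$ has Haar measure at least $1/4$.

Taking the head of $t$ to be $0$, we see that $\Phi(J^l\times\widehat{\mathbb Z})$ has a section of measure at least $1/4$ over every point of $P(J')^l$.

For every prime $p$, the measure $P_*\kappa_p$ is absolutely continuous. Indeed, $P$ is a local $p$-adic analytic isomorphism away from the finitely many zeros of $P'$. Since the head involves finitely many primes, $P(J')$ has positive Haar measure. Fubini's theorem finishes the proof. ∎

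*Proof of Proposition 6.* For $b\in K/K^0$, let $m_b$ be the $K^0$-invariant probability measure on $q^{-1}(b)$. Then
$$\nu(C)=\int m_{\sigma P(x)}(C)\,d\kappa(x).$$
So there are $\eta>0$ and a compact $J\subset\prod_pR_p$, with $\kappa(J)>0$, on which the integrand is at least $\eta$.

By Lemma 8, the image of $\Phi(J^l\times\widehat{\mathbb Z})$ in $(K/K^0)^l$ has positive Haar measure. Consider a point $(\sigma P(x_j)+\sigma t)_j$ of this image, with all $x_j\in J$, and choose $s\in q^{-1}(\sigma t)$. The fibre of $C^l+\Delta$ over this point contains
$$\prod_j\Big(\big(C\cap q^{-1}(\sigma P(x_j))\big)+s\Big),$$
which has fibre measure at least $\eta^l$. Integrating over $(K/K^0)^l$ proves the proposition. ∎

## 5. Proposition 3 in cases (II) and (III)

Suppose that $Z=\{k\in\Omega_{U,V}:\varphi_{U,V}(k)=0\}$ has positive $\nu$-measure. Choose $c\in Z$ such that every neighbourhood of $c$ meets $Z$ in positive $\nu$-measure. Choose $t\in K$ with $\theta(t)\in U^*$ and $\theta(t+c)\in V^*$.

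Use a translation-invariant metric on $K$. Take $\eta>0$ with
$$\overline{B(t,\eta)}\subset\theta^{-1}(U^*),\qquad B(t+c,4\eta)\subset\theta^{-1}(V^*).$$
Put $W=B(t,\eta)$ and $O=B(t+c,3\eta)$. Choose a compact set $C\subset Z\cap B(c,\eta)$ with $\nu(C)>0$. Then $\overline W+C\subset O$.

Let $(x,k)\in M$ with $k\in\overline W$. Since $\theta(k)\in U^*$, the open set $U\times B(k,\eta)$ meets $M$. By minimality of $M$, there is $n$ with $T^{-n}x\in U$ and $k-n\alpha\in B(k,\eta)$. Compactness now gives integers $n_1,\dots,n_l$, where we may take $l\ge2$, such that
$$n_j\alpha\in B(0,\eta),\qquad\pi^{-1}(\theta\overline W)\subset\bigcup_jT^{n_j}U.$$
By (1), up to an $m$-null set,
$$W\subset\bigcup_j(A_U+n_j\alpha).\tag{5}$$

Put $A_j=A_V+n_j\alpha$. By Lemma 1, each $A_j$ is essentially dense in $O$.

Let $z\in C^l$. Since $\varphi_{U,V}(z_j)=0$, the set $(A_U+n_j\alpha)\cap(A_j-z_j)$ is $m$-null for each $j$. Together with (5), this gives
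$$m\Big(W\cap\bigcap_j(A_j-z_j)\Big)=0.$$
So no point of $C^l$ is good in the sense of Lemma 5. By that lemma, no point of $C^l+\Delta$ is good, and hence $C^l+\Delta$ is Haar-null. This contradicts Proposition 6. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

Cover $X$ by finitely many closed balls $F_i$ of radius $\varepsilon/4$. Let $V_i$ be the concentric open balls of radius $\varepsilon/2$. The sets
$$\Lambda_i=\{k\in K:kD\cap\pi(F_i)\ne\emptyset\}$$
are compact. If $k\in\Lambda_i$, then the open set $kU^*$ meets $\pi(V_i)\subset\overline{V_i^*}$. Thus $\Lambda_i\subset\Omega_{U,V_i}$.

Suppose that some $x\in\pi^{-1}(gD)$ lies outside $N_\varepsilon(gU)$. Choose $i$ with $x\in F_i$. Then $g$ belongs to
$$S_i=\{g\in G:g\in\Lambda_i,\ gU\cap V_i=\emptyset\}.$$
It remains to show that each $S_i$ is negligible.

Let $\eta>0$. By Lemma 2, the elements of $S_i$ with $\varphi_{U,V_i}(g)>\eta$ form a negligible set. The others lie in the compact set $\Lambda_i\cap\{\varphi_{U,V_i}\le\eta\}$. Weak convergence gives
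$$\limsup_N\omega_N(S_i)\le\nu\big(\Lambda_i\cap\{\varphi_{U,V_i}\le\eta\}\big).$$
By Proposition 3, the right side tends to $0$ as $\eta\to0$. ∎

### Proof of Theorem A

**(a)** Apply Theorem B with $D=\{y\}\subset U^*$ and $2\varepsilon<\delta_r-\delta$. Outside a negligible set,
$$\operatorname{diam}_r(gU)\ge\operatorname{diam}_r\pi^{-1}(gy)-2\varepsilon>\delta.$$

**(b)** Choose $y$ with $\operatorname{diam}_r\pi^{-1}(y)<\delta$. By compactness, there is $\eta>0$ with
$$\operatorname{diam}_r\pi^{-1}B(y,2\eta)<\delta.\tag{6}$$
For $y'\in Y$, put
$$U_{y'}=\pi^{-1}B(y',\eta),\qquad O_{y'}=\{k\in K:ky'\in B(y,\eta)\}.$$
The set $O_{y'}$ is nonempty and open. If $g\in O_{y'}$, then $gU_{y'}\subset\pi^{-1}B(y,2\eta)$, so $\operatorname{diam}_r(gU_{y'})<\delta$.

By Lemma 2, the lower limit in (b) for $U=U_{y'}$ is at least $\nu(O_{y'})$. In all cases this is positive for $y'=s^{-1}y$ with $s\in\operatorname{supp}\nu$. In case (I) it is positive for every $y'$.

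Finally, choose finitely many $y_i$ whose open $\eta$-balls cover $Y$. For each $g$, some $y_i$ is within $\eta$ of $g^{-1}y$, and then $g\in O_{y_i}$. So the sets $U_{y_i}$ prove the last assertion.

**(c)** A fibre with fewer than $r$ points gives $\delta_r=0$.

Conversely, suppose that $\operatorname{diam}_r\pi^{-1}(y_i)\to0$. The sets $Y_\varepsilon=\{y:\operatorname{diam}_r\pi^{-1}(y)<\varepsilon\}$ are open, as in (6). Given a nonempty open $O\subset Y$, finitely many sets $g^{-1}O$ cover $Y$. Along a subsequence, therefore, $gy_i\in O$ for a fixed $g$.

Since $\pi^{-1}(gy_i)=g\pi^{-1}(y_i)$ and $g$ is uniformly continuous, $\operatorname{diam}_r\pi^{-1}(gy_i)\to0$. So each $Y_\varepsilon$ is dense. Over the residual set $\bigcap_nY_{1/n}$, every fibre has fewer than $r$ points. ∎

### Proof of Theorem C

Use case (II) with $I_N=[1,N]$, or case (III). Put
$$\Sigma=\operatorname{supp}\nu=q^{-1}\big(\sigma P(\operatorname{supp}\kappa)\big).$$
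Every limit point in $\widehat{\mathbb Z}$ of the sequence $n$, respectively $p_n$, lies in $\operatorname{supp}\kappa$. Together with Lemma 2, this shows that $\Sigma$ is the set of limit points of $(a_n\alpha)$. Hence $\Sigma y$ is the set of limit points of $(T^{a_n}y)$, for every $y\in Y$. In particular, every limit point of $(T^{a_n}x)$ lies in $\pi^{-1}(\Sigma\pi x)$.

For $V$ in a countable base of $X$, define the open sets
$$O_V=\bigcup_{s\in\Sigma}s^{-1}V^*,\qquad E_{V,N}=\bigcup_{n\ge N}T^{-a_n}V.$$
Here $s^{-1}$ is the inverse of $s$ as a transformation of $Y$.

We claim that $E_{V,N}$ meets every nonempty open $U\subset\pi^{-1}(O_V)$. Since $\emptyset\ne\operatorname{int}\pi(U)\subset U^*\cap O_V$, there is $s\in\Sigma$ such that $sU^*$ meets $V^*$. Hence there is $v\in V$ with $s^{-1}\pi v\in U^*$.

Choose a compact neighbourhood $D\subset U^*$ of $s^{-1}\pi v$, and $\varepsilon>0$ with $B(v,\varepsilon)\subset V$. The set $\{k:\pi v\in kD\}$ is a neighbourhood of $s$. By Lemma 2, it contains $a_n\alpha$ for a set of $n$ of positive lower density. By Theorem B, $v\in N_\varepsilon(T^{a_n}U)$ for infinitely many $n$. For these $n$, the set $T^{a_n}U$ meets $V$. This proves the claim.

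Thus the countably many sets $\pi^{-1}(O_V)\setminus E_{V,N}$ and $\pi^{-1}(\partial O_V)$ are nowhere dense. Let $x$ avoid all of them. Suppose that $\pi x'=s\pi x$ with $s\in\Sigma$, and let $V$ be a basic neighbourhood of $x'$. Then
$$\pi x\in s^{-1}\pi(V)\subset\overline{O_V},$$
so $\pi x\in O_V$. Therefore $x\in E_{V,N}$ for every $N$. Since $V$ was arbitrary, $x'$ is a limit point of $(T^{a_n}x)$.

Finally, the orbit space $Y/K^0$ is a profinite group rotation and a factor of $X$. If $T$ is totally minimal, then $X$ has no nontrivial finite factor, so $Y/K^0$ is a point. Since $\Sigma$ is $K^0$-invariant, $\Sigma y=Y$ for every $y$. This gives the last assertion. ∎

## 7. Non-invertible maps, and sharpness

**Non-invertible maps.** Let $T$ be a minimal continuous map, and suppose that all sampled times are nonnegative. The natural extension $\beta:(\tilde X,\tilde T)\to(X,T)$ is a minimal homeomorphism, and the induced map on $Y$ is invertible [HKZ, §2].

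Points in a fibre of $\beta$ are forward asymptotic, so every equicontinuous factor of $\tilde X$ identifies them. Hence $\pi\beta$ is the maximal equicontinuous factor map of $\tilde X$. Moreover,
$$\pi\beta(\beta^{-1}U)=\pi(U),\qquad\beta(\tilde T^n\beta^{-1}U)=T^nU\quad(n\ge0).$$
Thus $\pi(U)$ has nonempty interior for nonempty open $U$. Theorem B passes from $\tilde X$ to $X$ by uniform continuity of $\beta$.

Since $T$ is onto and acts invertibly on $Y$, we also have $T^n\pi^{-1}(S)=\pi^{-1}(T^nS)$ for $S\subset Y$ and $n\ge0$. The deductions of Theorems A and C therefore apply unchanged.

**The invariant measure cannot be dropped.** The free group on $a,b$ acts minimally and proximally on its boundary. So $Y$ is a point and the action is not almost automorphic. A reduced word $g$ cannot end in both $a^{-1}$ and $b^{-1}$. It therefore maps one of the cylinders $[a^n]$, $[b^n]$ onto a cylinder of length at least $n$. Hence the action is not multi-sensitive either.

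**"Negligible" cannot be replaced by "finite".** There are nontrivial minimal weakly mixing systems with $T^{n_k}\to\mathrm{id}$ uniformly along some sequence $n_k\to\infty$ [GM]. These have $\delta_2=\operatorname{diam}X$, yet small open sets stay small at the times $n_k$.
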